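# The wavelet scaling limit of the free lattice field: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stottmeister, Morinelli, Morsella and Tanimoto showed that harmonic lattice systems, renormalized with a Daubechies scaling function, converge to the massive continuum free field. We give a short proof that does not estimate the iterated renormalization map. Each lattice system is exactly the restriction of a continuum system to an invariant subspace, so only the dispersion relation depends on the lattice spacing. The proof applies to every compactly supported orthonormal scaling function in $H^{1/2}$, and this condition is necessary. We also obtain the Lieb–Robinson estimate with the exact speed of light.

## 1. Known results and what is new

The Letter [1] states the following for the Daubechies scaling functions of order $K\ge2$, in every dimension.

- The renormalized lattice ground states converge to the vacuum of the massive free field on a torus, and the lattice observables generate that field.
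- Dyadic translations extend continuously.
- The dynamics converge, with an error bound, as do the correlation functions.
- Commutators vanish in the limit outside a cone of some speed $c'>1$.
- The infinite-volume limit is the Minkowski vacuum.

The proofs are in the companion paper [2], and I know of no later simplification. Lattice fermions are treated in [3], and an abstract theory of convergent dynamics is given in [4]. Lieb–Robinson bounds for harmonic lattices are due to [5, 6]. The bound in [5] gives speed $e\sqrt d$ in the continuum limit, and [1, 2] note that reaching speed $1$ requires a better bound.

The analytic difficulty is the convergence of the momentum correlations. After $r$ renormalization steps, they are sums over a growing Brillouin zone, weighted by a product of $r$ filter symbols. The route of [2, §4] bounds these products uniformly in $r$, using decay estimates for the Daubechies filters. (I describe that section from memory; nothing below depends on it.)

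**What is new.**

1. The uniform estimate is replaced by an exact identity, Lemma 1. The states and all time-dependent correlations then converge by one application of dominated convergence, with the test function itself supplying the majorant.
2. The only regularity used is $s\in H^{1/2}$, which is needed even to define the limit. No wavelet basis, vanishing moments or pointwise Fourier decay enter. For the Daubechies family, §4 proves this regularity from an elementary inequality.
3. The Lieb–Robinson statement is proved directly, with speed $1$ instead of $c'>1$.

**Borrowed ideas.** Embedding a lattice by a scaling function is the basis of [1, 2], and is also used by Nakamura and Tadano [7]. The periodically extended dispersion relation already appears in the dynamical error bound of [1]; here it is also used for the states. Shifting the Fourier contour is the method of [6], and I claim no priority for the resulting bound on the lattice propagator. The result of §4 is known [8, 9], and its proof is a form of the transfer-operator method of [9].

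The paper [2] also proves that the local algebras in finite and infinite volume are unitarily equivalent. That is not asserted in [1] and is not treated here.

## 2. Setting and theorem

Fix $d\ge1$, $\varepsilon>0$ and $L\in\varepsilon\mathbb N$. Put
$$\mathbb T=\mathbb R^d/2L\mathbb Z^d,\qquad \varepsilon_n=2^{-n}\varepsilon,\qquad \Lambda_n=\varepsilon_n\mathbb Z^d/2L\mathbb Z^d,\qquad \Gamma=\tfrac\pi L\mathbb Z^d .$$
Write $\hat f(k)=\int f(x)e^{-ikx}dx$ and $\tau_af=f(\cdot-a)$. Functions of $k$ act as Fourier multipliers. Norms of functions, and of pairs of functions, are $L^2$ norms unless indicated.

### Scaling functions

Let $s\in L^2(\mathbb R^d)$ be real and compactly supported, with $\int s=1$ and orthonormal integer translates. Assume it satisfies a finite scaling equation
$$s(x)=2^{d/2}\sum_{j\in\mathbb Z^d} h_j\,s(2x-j).$$
For $x\in\Lambda_n$, let $s_{n,x}$ be the periodization of $\varepsilon_n^{-d/2}s((\cdot-x)/\varepsilon_n)$. For fixed $n$ these functions are orthonormal in $L^2(\mathbb T)$, and
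$$s_{n,x}=\sum_j h_j\,s_{n+1,\,x+j\varepsilon_{n+1}}. \tag{1}$$
Their real spans $V_n$ therefore increase with $n$. Put $V=\bigcup_nV_n$. If $s\in H^\delta(\mathbb R^d)$, then $V\subset H^\delta(\mathbb T)$; this standard fact also follows from (8) below.

### Lattice systems

Let $q_{n,x},p_{n,x}$, for $x\in\Lambda_n$, be canonical pairs. Let $\omega_n$ be the ground state of
$$H_n=\frac12\sum_{x\in\Lambda_n}\Big(p_{n,x}^2+m_n^2q_{n,x}^2+\varepsilon_n^{-2}\sum_{j=1}^d(q_{n,x+\varepsilon_ne_j}-q_{n,x})^2\Big),\qquad m_n>0 .$$
The renormalization condition is $m_n\to m>0$. Put $M=\sup_n m_n$. In the notation of [1],
$$\Phi_n(x)=\varepsilon_n^{-1/2}q_{n,x},\qquad \Pi_n(x)=\varepsilon_n^{1/2}p_{n,x},\qquad \mu_n^2=2d+\varepsilon_n^2m_n^2 .$$

For $\xi=(f,g)\in V_n^2$, set
$$\phi_n(\xi)=\sum_x\big(\langle s_{n,x},f\rangle q_{n,x}+\langle s_{n,x},g\rangle p_{n,x}\big).$$
Then $[\phi_n(\xi),\phi_n(\xi')]=i\beta(\xi,\xi')$, where $\beta(\xi,\xi')=\langle f,g'\rangle-\langle g,f'\rangle$.

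The scaling map of [1] sends $q_{n,x}$ to $\sum_jh_jq_{n+1,x+j\varepsilon_{n+1}}$, and likewise for $p$. By (1), it sends $\phi_n(\xi)$ to $\phi_{n+1}(\xi)$. So the inductive limit $\mathfrak A$ is the Weyl C\*-algebra of $(V^2,\beta)$, with
$$W(\xi)W(\xi')=e^{-i\beta(\xi,\xi')/2}\,W(\xi+\xi').$$
The lattice algebra $\mathfrak A_n$ is generated by $W(\xi)=e^{i\phi_n(\xi)}$ for $\xi\in V_n^2$. The scaling maps are inclusions, and the renormalized states are the restrictions $\omega_n|_{\mathfrak A_N}$.

For $O\subset\mathbb T$, let $V(O)$ consist of the elements of $V$ supported in $O$. Let $\mathfrak A(O)$ be generated by the $W(\xi)$ with $\xi\in V(O)^2$. A dyadic translation $a\in\bigcup_n\Lambda_n$ acts by $W(\xi)\mapsto W(\tau_a\xi)$.

Let $\sigma^n_t=\operatorname{Ad}e^{itH_n}$ on $\mathfrak A_n$. Extend it to $\mathfrak A$ by letting it fix $W(f,g)$ for $f,g\perp V_n$.

### The continuum field

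Let $\mathcal F$ be the Bose Fock space over $L^2(\mathbb T;\mathbb C)$, with vacuum $\Omega$. Put $\Psi(u)=(a(u)+a^*(u))/\sqrt2$ and $w(u)=e^{i\Psi(u)}$. We use the following textbook facts [10, §5.2]. The operators $w(u)$ act irreducibly and depend strongly continuously on $u$. Moreover,
$$w(u)w(v)=e^{-\frac i2\operatorname{Im}\langle u,v\rangle}w(u+v),\qquad \langle\Omega,w(u)\Omega\rangle=e^{-\|u\|^2/4},\qquad \Psi(u)\Omega=u/\sqrt2 . \tag{2}$$
By (2) and its derivatives, the vacuum expectation of a product of operators $w(u_i)$ or $\Psi(u_i)$ is a continuous function of the numbers $\langle u_i,u_j\rangle$.

Let $\gamma(k)=(m^2+|k|^2)^{1/2}$. For real $f,g\in H^{1/2}(\mathbb T)$, the time-zero free field is
$$\phi(f,g)=\Phi(f)+\Pi(g)=\Psi(Z(f,g)),\qquad Z(f,g)=\gamma^{-1/2}f+i\gamma^{1/2}g .$$
The spacetime translations $U(t,a)=e^{i(tH-a\cdot P)}$ are the second quantizations of $e^{it\gamma}\tau_a$. Put $\sigma_t=\operatorname{Ad}U(t,0)$. For open $O$, let $\mathcal R(O)$ be the von Neumann algebra generated by the $e^{i\phi(\xi)}$ with $\xi\in C_c^\infty(O;\mathbb R)^2$.

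We have $\operatorname{Im}\langle Z\xi,Z\xi'\rangle=\beta(\xi,\xi')$. Hence, if $s\in H^{1/2}$, the formula $\pi(W(\xi))=w(Z\xi)$ defines a representation of $\mathfrak A$. It is faithful because the Weyl algebra is simple [10, Thm. 5.2.8]. Put $\omega=\langle\Omega,\pi(\cdot)\Omega\rangle$.

**Theorem.** *Let $s\in H^{1/2}(\mathbb R^d)$ be a scaling function as above, for example a tensor product of Daubechies functions of order $K\ge2$. Fix $T>0$. All limits $n\to\infty$ below are uniform for times in $[-T,T]$.*

**(a) States and correlations.** *For every $N$, $\omega_n|_{\mathfrak A_N}\to\omega|_{\mathfrak A_N}$ pointwise. More generally, for $A_1,\dots,A_r\in\mathfrak A_N$,*
$$\omega_n\big(\sigma^n_{t_1}(A_1)\cdots\sigma^n_{t_r}(A_r)\big)\to\big\langle\Omega,\sigma_{t_1}(\pi A_1)\cdots\sigma_{t_r}(\pi A_r)\Omega\big\rangle .$$
*The same holds for polynomials in the fields and momenta, and with dyadic translations inserted.*

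**(b) The limit is the whole free field.** *For every open $O$, $\pi(\mathfrak A(O))''=\mathcal R(O)$. The representation $\pi$ is irreducible and is the GNS representation of $\omega$. The strongly continuous group $U(0,a)$, $a\in\mathbb T$, implements the dyadic translations.*

**(c) Dynamics.** *For every $A\in\mathfrak A$, $\pi(\sigma^n_tA)\to\sigma_t(\pi A)$ strongly. With $\gamma_n$ as in (4), put $\Delta_n=\min(M,|\gamma_n-\gamma|)$. For $\xi\in V_n^2$, $v\in L^2(\mathbb T)$ and $|t|\le T$,*
$$\big\|\big[\pi(\sigma^n_tW(\xi))-\sigma_t(\pi W(\xi))\big]w(v)\Omega\big\|\le C_{m,T}\,(1+\|Z\xi\|+\|v\|)\,\|\Delta_n\gamma^{1/2}\xi\| . \tag{3}$$

**(d) Causality.** *Let $\operatorname{dist}(O_1,O_2)>T$, $A\in\mathfrak A(O_1)$ and $B\in\mathfrak A(O_2)$. Then $\|[\sigma^n_tA,B]\|\to0$. For finite linear combinations of Weyl operators, this norm is $O(e^{-c/\varepsilon_n})$ with $c>0$. If the $O_i$ are open, $\sigma_t(\mathcal R(O_1))$ commutes with $\mathcal R(O_2)$ for $|t|\le T$.*

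**(e) Infinite volume.** *As $L\to\infty$, the correlation functions of the limit theory converge to those of the mass-$m$ vacuum on $\mathbb R^d$.*

## 3. Proof

### The lattice is an invariant subspace

For all $k$, not only those in the Brillouin zone, define
$$\gamma_n(k)=\Big(m_n^2+\sum_{j=1}^d\frac4{\varepsilon_n^2}\sin^2\frac{\varepsilon_nk_j}2\Big)^{1/2}. \tag{4}$$
Then
$$0<\inf_l m_l\le\gamma_n\le\frac Mm\,\gamma,\qquad \gamma_n(k)\to\gamma(k)\ \text{ for every }k. \tag{5}$$
Put
$$Z_n(f,g)=\gamma_n^{-1/2}f+i\gamma_n^{1/2}g,$$
$$S^n_t(f,g)=\big(\cos(t\gamma_n)f-\gamma_n\sin(t\gamma_n)g,\ \ \gamma_n^{-1}\sin(t\gamma_n)f+\cos(t\gamma_n)g\big).$$

**Lemma 1.** *The space $V_n$ is invariant under $\gamma_n$. The $n$-th lattice system can be realized on the Fock space over $V_n+iV_n$, a subspace of $\mathcal F$, so that its ground state is $\Omega$ and*
$$e^{itH_n}\phi_n(\xi)e^{-itH_n}=\phi_n(S^n_t\xi)=\Psi(e^{it\gamma_n}Z_n\xi),\qquad \xi\in V_n^2 .$$
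*No regularity of $s$ is needed.*

*Proof.* Write $H_n=\frac12(p\cdot p+q\cdot D^2q)$, where $D>0$ acts on $\ell^2(\Lambda_n)$ and
$$D^2=m_n^2+\varepsilon_n^{-2}\sum_j(2-\tau_{\varepsilon_ne_j}-\tau_{-\varepsilon_ne_j}).$$
On $L^2(\mathbb T)$, the same difference expression is the multiplier $\gamma_n^2$. The isometry $J:\delta_x\mapsto s_{n,x}$ commutes with lattice translations, so $JD^2=\gamma_n^2J$. Applying this to eigenvectors gives
$$JF(D)=F(\gamma_n)J\quad\text{for every function }F.$$

In the usual Fock description of finitely many oscillators,
$$f\cdot q+g\cdot p=\Psi(D^{-1/2}f+iD^{1/2}g).$$
The ground state is the vacuum, and $H_n$ minus its ground-state energy $E_n$ is the second quantization of $D$. Transport this description by $J$, and note that $Z_nS^n_t=e^{it\gamma_n}Z_n$. ∎

### Proof of (a)

Fix $\xi=(f,g)\in V_N^2$. By (5), each Fourier coefficient of $e^{it\gamma_n}Z_n\xi-e^{it\gamma}Z\xi$ tends to zero, uniformly for $|t|\le T$. Also by (5), these coefficients are bounded by $C\gamma^{1/2}(|\hat f|+|\hat g|)$. This majorant is square summable because $f,g\in H^{1/2}$. Hence
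$$\sup_{|t|\le T}\|e^{it\gamma_n}Z_n\xi-e^{it\gamma}Z\xi\|\to0 . \tag{6}$$

By Lemma 1, a lattice correlation of fields or Weyl operators is a continuous function of inner products of vectors $e^{it\gamma_n}Z_n\xi$. The continuum correlation is the same function of the vectors $e^{it\gamma}Z\xi$. So (6) gives convergence.

Linearity and norm approximation extend this to all $A_i\in\mathfrak A_N$. A dyadic translation only replaces $\xi$ by $\tau_a\xi\in V^2$. ∎

### Proof of (b)

We show that $V(O)$ and $C_c^\infty(O;\mathbb R)$ have the same closure in $H^{1/2}$. Mollification approximates each element of $V(O)$ by elements of $C_c^\infty(O;\mathbb R)$.

Conversely, let $f\in C_c^\infty(O;\mathbb R)$ and put
$$f_n=\varepsilon_n^{-d/2}\int_{\mathbb T}f(a)\,\tau_as_{n,0}\,da,\qquad\text{so that}\qquad \hat f_n(k)=\hat s(\varepsilon_nk)\hat f(k).$$
Since $\hat s$ is bounded and continuous with $\hat s(0)=1$, we have $f_n\to f$ in $H^{1/2}$.

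The integrand is a continuous $H^{1/2}$-valued function of $a$. So $f_n$ is the $H^{1/2}$-limit of its Riemann sums over $\Lambda_l$ as $l\to\infty$. For $l\ge n$ these sums lie in $V_l$, because $V_l$ contains $s_{n,0}$ and is invariant under $\Lambda_l$. They are supported in $\operatorname{supp}f+\operatorname{supp}s_{n,0}$, which lies in $O$ for large $n$. So the two closures agree.

Continuity of $Z$ and strong continuity of $w$ now give $\pi(\mathfrak A(O))''=\mathcal R(O)$. For $O=\mathbb T$, the map $Z$ sends smooth pairs onto all smooth complex functions, which are dense in $L^2$. Thus $\pi$ is irreducible and $\Omega$ is cyclic. The statement about translations follows from $Z\tau_a=\tau_aZ$. ∎

### Proof of (c)

By definition,
$$ZS^n_t\xi=\Big(\frac{\cos t\gamma_n}{\gamma}+i\int_0^t\cos(t'\gamma_n)\,dt'\Big)\gamma^{1/2}f+\Big(i\cos t\gamma_n-\frac{\gamma_n}{\gamma}\sin t\gamma_n\Big)\gamma^{1/2}g .$$
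Replacing $\gamma_n$ by $\gamma$ on the right gives $e^{it\gamma}Z\xi$. From $\gamma\ge m$, $M\ge m$ and (5), we get
$$|\gamma_n/\gamma-1|\le\Delta_n/m,\qquad |e^{it\gamma_n}-e^{it\gamma}|\le(T+2/m)\Delta_n\quad(|t|\le T).$$
Therefore
$$\|ZS^n_t\xi-e^{it\gamma}Z\xi\|\le C_{m,T}\|\Delta_n\gamma^{1/2}\xi\| . \tag{7}$$

Next, (2) gives
$$w(-v)w(-u)w(u+z)w(v)=e^{i\operatorname{Im}\langle u/2+v,\,z\rangle}w(z),$$
and $\|(w(z)-1)\Omega\|\le\|\Psi(z)\Omega\|\le\|z\|$. Hence
$$\|(w(u+z)-w(u))w(v)\Omega\|\le(1+\|u\|+\|v\|)\,\|z\| .$$
Taking $u=e^{it\gamma}Z\xi$ and $u+z=ZS^n_t\xi$ proves (3).

For fixed $\xi$, the right side of (3) tends to zero by dominated convergence. The vectors $w(v)\Omega$ are total, the Weyl operators span a dense subspace of $\mathfrak A$, and automorphisms are isometric. Strong convergence follows for every $A$. ∎

### Proof of (d)

Let $r=\operatorname{dist}(O_1,O_2)>T$. Take $\xi\in V(O_1)^2$ and $\xi'\in V(O_2)^2$, and let $n$ be so large that $\xi\in V_n^2$. The Weyl relations give
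$$\|[\sigma^n_tW(\xi),W(\xi')]\|\le|\beta(S^n_t\xi,\xi')| .$$
The number $\beta(S^n_t\xi,\xi')$ is a sum of four terms $\pm\langle f_2,F(\gamma_n)f_1\rangle$. Here $f_i$ is supported in $O_i$, and $F(\lambda)$ is one of
$$\cos t\lambda,\qquad \lambda^{-1}\sin t\lambda,\qquad \lambda\sin t\lambda .$$

Each $F$ is an entire function of $\lambda^2$. So $F(\gamma_n(k))$ is entire in $k$ and has period $2\pi/\varepsilon_n$ in each variable. Its Fourier series gives
$$F(\gamma_n)=\sum_{a\in\varepsilon_n\mathbb Z^d}c_a\tau_a,$$
where $c_a$ is the mean of $F(\gamma_n(k))e^{ika}$ over a period cell. Only $|a|\ge r$ contributes to $\langle f_2,F(\gamma_n)f_1\rangle$.

Since $T<r$, we can fix $\theta>0$ so small that
$$b:=2\big(\theta-(T/r)\sinh\theta\big)>0 .$$
In the integral for $c_a$, shift the contour to $\operatorname{Im}k=(2\theta/\varepsilon_n)\,a/|a|$. There $|e^{ika}|=e^{-2\theta|a|/\varepsilon_n}$.

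Put $z_0=m_n$ and $z_j=(2/\varepsilon_n)\sin(\varepsilon_nk_j/2)$, and let $\lambda^2=\sum_{j=0}^d z_j^2=\gamma_n(k)^2$. Then $|\lambda|\le|z|\le C/\varepsilon_n$, and
$$2(\operatorname{Im}\lambda)^2=|\lambda|^2-\operatorname{Re}\lambda^2\le|z|^2-\operatorname{Re}\sum_j z_j^2=2|\operatorname{Im}z|^2 .$$
By convexity of $\sinh$ on $[0,\infty)$,
$$|\operatorname{Im}z_j|\le\frac2{\varepsilon_n}\sinh\frac{\theta|a_j|}{|a|}\le\frac2{\varepsilon_n}\frac{|a_j|}{|a|}\sinh\theta\qquad(j\ge1).$$
Thus $|\operatorname{Im}\lambda|\le(2/\varepsilon_n)\sinh\theta$.

In all three cases $|F(\lambda)|\le(1+T+|\lambda|)e^{T|\operatorname{Im}\lambda|}$. So for $|a|\ge r$,
$$|c_a|\le\frac C{\varepsilon_n}\exp\Big(-\frac2{\varepsilon_n}\big(\theta|a|-T\sinh\theta\big)\Big)\le\frac C{\varepsilon_n}e^{-b|a|/\varepsilon_n}.$$
Summing over these $a$ gives $|\beta(S^n_t\xi,\xi')|\le Ce^{-c/\varepsilon_n}\|\xi\|\|\xi'\|$.

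Linearity and norm approximation give the claims about $[\sigma^n_tA,B]$. The last claim follows from (b) and (c). ∎

### Proof of (e)

Let $f\in H^\delta(\mathbb R^d)$ have compact support, with $\delta\ge0$. We claim that
$$f^*(k):=\sup_{|k'-k|\le\pi\sqrt d/\varepsilon}(1+|k'|)^\delta|\hat f(k')|\quad\text{belongs to }L^2(\mathbb R^d). \tag{8}$$
Choose $\chi\in C_c^\infty$ with $\chi f=f$, so that $\hat f=(2\pi)^{-d}\hat\chi*\hat f$. The inequality $1+|k'|\le(1+|k'-q|)(1+|q|)$ and the rapid decay of $\hat\chi$ give
$$f^*\le C\,(1+|\cdot|)^{-d-1}*\big((1+|\cdot|)^\delta|\hat f|\big).$$
Young's inequality proves (8).

The periodization of $f$ has Fourier coefficients $\hat f|_\Gamma$, and the cells of $\Gamma$ have diameter at most $\pi\sqrt d/\varepsilon$. So (8) bounds its $H^\delta(\mathbb T)$ norm uniformly in $L$.

Now let $\xi,\xi'$ be pairs of finite linear combinations of dyadic dilates and translates of $s$ on $\mathbb R^d$. For their periodizations,
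$$\langle\Omega,\phi(\xi)U(t,a)\phi(\xi')\Omega\rangle=(2L)^{-d}\sum_{k\in\Gamma}G(k),\qquad G=\tfrac12\,\overline{\widehat{Z\xi}}\;e^{it\gamma-ika}\,\widehat{Z\xi'} .$$
The function $G$ is continuous and independent of $L$. View the sum as the integral of a step function. By (8) with $\delta=\frac12$, these step functions have a common integrable majorant. The sums therefore tend to $(2\pi)^{-d}\int G$, the vacuum two-point function on $\mathbb R^d$. All other correlations follow from (2). ∎

## 4. The Daubechies functions satisfy the hypothesis

The Daubechies function $s$ of order $K$ is a scaling function on $\mathbb R$ in the sense of §2. By its definition [8, Ch. 6],
$$|\hat s(2k)|^2=p_K\big(\sin^2\tfrac k2\big)\,|\hat s(k)|^2,\qquad p_K(y)=(1-y)^K\sum_{j<K}\binom{K-1+j}{j}y^j . \tag{9}$$
Orthonormality of its translates means that $\sum_l|\hat s(k+2\pi l)|^2=1$ almost everywhere.

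**Lemma 2.** *If $K\ge2$, then $s\in H^\delta$ for every $\delta<1$. The same holds for tensor products of such functions.*

*Proof.* Let $u_j(y)=4^{-j}(y+jy^2)$ for $j\ge0$. For $y\in[0,1]$ and $Y=4y(1-y)$, we claim that
$$p_K(y)\,u_j(y)+(1-p_K(y))\,u_j(1-y)\le u_{j+1}(Y). \tag{10}$$
For $K=2$ we have $p_2=(1-y)^2(1+2y)$ and $1-p_2=y^2(3-2y)$. Then (10) is an equality, because
$$p_2\,y+(1-p_2)(1-y)=\tfrac14(Y+Y^2),\qquad p_2\,y^2+(1-p_2)(1-y)^2=\tfrac14Y^2 .$$
Pascal's rule gives
$$p_{K+1}(y)-p_K(y)=\binom{2K-1}{K}y^K(1-y)^K(1-2y).$$
Since $u_j$ is increasing, $(1-2y)(u_j(y)-u_j(1-y))\le0$. So the left side of (10) does not increase with $K$, which proves the claim.

Put
$$I(n,j)=\int_{\mathbb R}|\hat s(k)|^2\,u_j\big(\sin^2(2^{-n-1}k)\big)\,dk .$$
By (9), $|\hat s(2^n\zeta)|^2=Q(\zeta)|\hat s(\zeta)|^2$ for some $2\pi$-periodic $Q\ge0$. In $I(n+1,j)$, substitute $k=2^n\zeta$ and group the points $\zeta+2\pi l$.

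Let $y=\sin^2(\zeta/4)$. By (9) and orthonormality, the weights $|\hat s(\zeta+2\pi l)|^2$ sum to $p_K(y)$ over even $l$ and to $1-p_K(y)$ over odd $l$. Hence (10) gives
$$\begin{aligned}I(n+1,j)&=2^n\int_0^{2\pi}Q\,\big[p_K(y)u_j(y)+(1-p_K(y))u_j(1-y)\big]\,d\zeta\\&\le2^n\int_0^{2\pi}Q\,u_{j+1}\big(\sin^2\tfrac\zeta2\big)\,d\zeta=I(n,j+1).\end{aligned}$$
It follows that
$$\frac12\int_{2^{n-1}\pi\le|k|\le2^n\pi}|\hat s|^2\le I(n,0)\le I(0,n)\le2\pi(n+1)4^{-n}.$$
Multiply by $4^{n\delta}$ and sum over $n$. For tensor products, use $1+|k|\le\prod_j(1+|k_j|)$. ∎

This completes the proof of the theorem.

## 5. Sharpness, and the remaining formulas of [1]

**The hypothesis is necessary.** Suppose $s\notin H^{1/2}$. Take $N$ so large that the rescaled support of $s$ fits inside an open period cell. Then $s_{N,0}\notin H^{1/2}(\mathbb T)$. Lemma 1 and Fatou's lemma give
$$\omega_n\big(\phi_n(0,s_{N,0})^2\big)=\tfrac12\|\gamma_n^{1/2}s_{N,0}\|^2\to\infty .$$
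So the renormalized two-point functions have finite limits at all scales if and only if $s\in H^{1/2}$.

**The error bound in the form of [1].** If $s\in H^\delta$ with $\delta\ge\frac12$, and $\xi\in V_N^2$, then
$$\|\Delta_n\gamma^{1/2}\xi\|\le\|(1+\varepsilon_N|k|)^\delta\xi\|\ \sup_{k\in\Gamma}\frac{\gamma(k)^{1/2}|\gamma_n(k)-\gamma(k)|}{(1+\varepsilon_N|k|)^\delta}.$$
Inserting this into (3) gives the bound of [1], where $\delta$ is left unspecified. There $\xi=(\varepsilon_N^{-1/2}s_{N,x},\varepsilon_N^{1/2}s_{N,y})$, and $v=Z\xi'$ with $\xi'$ of the same form. The constant is independent of the sites and, by (8), of $L$.

Estimate (3) also gives a rate when this supremum is infinite. From $|x-\sin x|\le|x|^3/6$,
$$|\gamma_n-\gamma|\le|m_n-m|+\varepsilon_n^2|k|^3/24 .$$
If $0\le\rho\le1$ and $s\in H^{1/2+3\rho}$, the error in (3) is therefore $O(|m_n-m|+\varepsilon_n^{2\rho})$. By Lemma 2, every $\rho<1/6$ is allowed for all $K\ge2$.

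**Convergence on one-particle vectors.** The Letter also displays the convergence of the dynamics on the vectors $\phi(\xi)\Omega$. In the Heisenberg picture, which is the formulation of [2, §2.1], this says $\phi(S^n_t\xi)\Omega\to e^{itH}\phi(\xi)\Omega$ and follows from (7). The Schrödinger version, in the realization of Lemma 1, says $e^{it(H_n-E_n)}\phi_n(\xi)\Omega\to e^{itH}\phi(\xi)\Omega$. This is (6).

**The rate in (d) cannot extend to all norm limits.** Let $O_1,O_2$ be open and nonempty. For large $n$, choose $s_{n,x}$ and $s_{n,y}$ supported in $O_1$ and $O_2$. Since the lattice is connected, the analytic function $t\mapsto(\cos tD)_{xy}$ is nonzero at some $t_n\in[0,T]$. For a suitable real $\lambda$, the commutator $[\sigma^n_{t_n}W(\lambda s_{n,x},0),W(0,s_{n,y})]$ then has norm $2$. The uniform boundedness principle for bilinear maps gives $A\in\mathfrak A(O_1)$ and $B\in\mathfrak A(O_2)$ for which $n\|[\sigma^n_{t_n}A,B]\|$ is unbounded. So "exponentially fast" in [1] has to refer to a dense class of observables, as in (d).

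**The MERA form.** In the bases $s_{n,x}$, the inclusion $V_n\subset V_{n+1}$ is an isometry from $\ell^2(\Lambda_n)$ into $\ell^2(\Lambda_{n+1})$. Using $\Lambda_n\subset\Lambda_{n+1}$, extend it to an orthogonal matrix $R$ on $\ell^2(\Lambda_{n+1})$. Define a unitary on $L^2(\mathbb R^{\Lambda_{n+1}})$ by $(\mathcal U\psi)(q)=\psi(R^{-1}q)$. The scaling map is then $A\mapsto\mathcal U(A\otimes1)\mathcal U^*$, which is the decomposition in [1].
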